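# The homotopy types of countable spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a space has the weak homotopy type of a space with countably many points if and only if it has countably many path components and all its homotopy groups have cardinality at most $2^{\aleph_0}$. We also identify the homotopy category of countable spaces. In particular, every Peano continuum has the weak homotopy type of a countable space, and every group of cardinality at most $2^{\aleph_0}$ is the fundamental group of a countable space. We then show that an $n$-dimensional $LC^{n-1}$ continuum maps to a countable space by a weak equivalence exactly when its $\pi_n$-wild set is countable. Finally, a one-dimensional Peano continuum has a countable model that is first countable exactly when its wild set is countable.

## 1. Introduction

No separation axioms are assumed, "countable" refers to the number of points, and $\mathfrak c=2^{\aleph_0}$. Let $\mathrm{Ho}$ be the category of spaces with the weak homotopy equivalences inverted. Two spaces have the *same weak homotopy type* if they are isomorphic in $\mathrm{Ho}$, that is, joined by a zigzag of weak equivalences. A *compression* of $X$ is a weak equivalence $X\to C$ with $C$ countable.

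For a Peano continuum $X$, the *wild set* $\mathbf w_n(X)$ consists of the points every neighbourhood of which contains the image of a map $S^n\to X$ that is not null-homotopic in $X$ [5].

### Previous results

- By McCord's theorem [14], every countable simplicial complex has a compression. This realizes the weak homotopy types with countably many components and countable homotopy groups.
- Brazas and Matos [4] constructed a countable space with uncountable fundamental group.
- Brazas and Pavešić [6] asked which Peano continua are weakly homotopy equivalent to a countable space. They proved that a one-dimensional Peano continuum $X$ has a compression if and only if $\mathbf w_1(X)$ is countable.

### New results

Call a space *small* if it has countably many path components and all its homotopy groups, at all base points, have cardinality at most $\mathfrak c$.

**Theorem A.** *A space has the weak homotopy type of a countable space if and only if it is small.*

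*Moreover, let $\mathcal C$ be the category of countable spaces with the weak equivalences inverted. The functor $\mathcal C\to\mathrm{Ho}$ is fully faithful. Hence $\mathcal C$ is equivalent to the homotopy category of CW complexes with countably many components and at most $\mathfrak c$ cells.*

**Corollary.**

1. *Every Peano continuum, of any dimension, has the weak homotopy type of a countable space. So does every path-connected Hausdorff space with at most $\mathfrak c$ points.*
2. *A group is the fundamental group of a countable space if and only if it has cardinality at most $\mathfrak c$. The space can be chosen compact, path-connected, locally path-connected and $T_0$.*

Part 1 answers the question of [6] for weak homotopy types. The introduction of [6] states that the Sierpiński triangle, the Sierpiński carpet and the Menger curve do not have the weak homotopy type of a countable space. What is proved there is that they have no compression. With the usual meaning of weak homotopy type, Theorem A shows that the stronger statement is false.

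For compressions, we extend the theorem of [6] to all dimensions. Recall that a space is $LC^k$ if every neighbourhood $O$ of a point contains a neighbourhood $O'$ of that point such that all maps $S^i\to O'$ with $i\le k$ are null-homotopic in $O$.

**Theorem B.** *Let $n\ge2$, and let $X$ be an $LC^{n-1}$ Peano continuum of dimension at most $n$. Then $X$ has a compression if and only if $\mathbf w_n(X)$ is countable.*

The same statement for $n=1$ is the theorem of [6]. Our last result shows that the wild set does obstruct zigzags when the countable space is required to be first countable.

**Theorem C.** *A one-dimensional Peano continuum $X$ has the weak homotopy type of a countable, first countable space if and only if $\mathbf w_1(X)$ is countable. If $\mathbf w_1(X)$ is uncountable, then $\pi_1(X)$ is not even a quotient of the fundamental group of such a space.*

For arbitrary Peano continua we give a sufficient condition and a necessary condition for having a compression (Propositions 9 and 10). We do not claim a characterization of compressibility in that generality.

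The idea behind Theorem A is to index continuum many cells by the branches of the binary tree. At distance about $k$ from the centre of a cell, we remember only the first $k$ digits of its index, together with a simplex of a fixed triangulation. Countably many points remain. The branches form a classical almost disjoint family, and this forces every compact set to lie in the union of the old space and finitely many cells. Consequently the only effect on the weak homotopy type is to identify the centres of the cells. This effect can be undone by attaching a countable cone.

## 2. Two coarsening lemmas

We use the following gluing theorem, which holds for arbitrary spaces [11, Corollary 4K.2].

**(G)** *Let $f:X\to Y$ be a map, and let $\{U_i\}$ and $\{V_i\}$ be open covers of $X$ and $Y$ with $f(U_i)\subset V_i$. If every restriction $U_{i_1}\cap\dots\cap U_{i_k}\to V_{i_1}\cap\dots\cap V_{i_k}$, $k\geq 1$, is a weak equivalence, then so is $f$.*

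Write $M(f,g)$ for the double mapping cylinder of $A\xleftarrow{f}R\xrightarrow{g}A'$. Two standard consequences of (G) are:

**(G1)** A map of such diagrams consisting of weak equivalences induces a weak equivalence of double mapping cylinders.

**(G2)** If $X\to Y$ is a weak equivalence and $X'$ is obtained by attaching a family of cells to $X$, then $X'\to Y\cup_XX'$ is a weak equivalence.

The first lemma is a version of the non-Hausdorff mapping cylinder; compare [1, 14]. Let $M^\bullet(f,g)$ be the quotient of $M(f,g)$ that collapses each open segment $\{r\}\times(0,1)$ to a point. Its underlying set is $A\sqcup R\sqcup A'$, so it is countable if $A$, $R$ and $A'$ are.

**Lemma 1.** *The quotient map $M(f,g)\to M^\bullet(f,g)$ is a weak equivalence.*

*Proof.* The open sets of $M^\bullet(f,g)$ are the sets $U\sqcup V\sqcup U'$ with $U,V,U'$ open and $f^{-1}U\cup g^{-1}U'\subset V$. Thus $A\sqcup R$ and $R\sqcup A'$ form an open cover.

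The retraction $\rho:A\sqcup R\to A$ given by $f$ is continuous, and every open set containing $\rho(z)$ contains $z$. So the function equal to $\rho$ at time $0$ and to the identity at positive times is a homotopy. Hence $A$ is a deformation retract of $A\sqcup R$. It is also a deformation retract of the preimage of $A\sqcup R$ in $M(f,g)$.

The same holds for $A'$. Over $R$, the quotient map is the projection $R\times(0,1)\to R$. Apply (G). ∎

The second lemma generalizes McCord's map and the lifting argument of [6]. Let $A$ be a closed subset of a space $Z$, and suppose that $L=Z\setminus A$ is triangulated as a locally finite simplicial complex. For $z\in L$, let $\operatorname{st}z$ be the union of the open simplices whose closures contain $z$. Let $\mu:Z\to Z^\bullet$ be the quotient map that collapses each open simplex to a point. Consider the following condition.

**(S)** For every open $O\subset Z$, the set $O^\flat=(O\cap A)\cup\{z\in L:\operatorname{st}z\subset O\}$ is open.

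The set $O^\flat$ is always $\mu$-saturated and contained in $O$, and $O^\flat\cap L$ is always open.

**Lemma 2.** *If (S) holds, then $\mu^{-1}(V)\to V$ is a weak equivalence for every subspace $V\subset Z^\bullet$.*

*Proof.* It suffices to show that, for every $k\geq0$ and $g:D^k\to Z^\bullet$, each lift $h:S^{k-1}\to Z$ of $g|S^{k-1}$ extends to a lift of $g$.

Put $P=g^{-1}(\mu L)$, which is open in $D^k$, and put $P_0=P\cap S^{k-1}$. For each vertex $v$, let $P_v=g^{-1}(\mu(\operatorname{st}v))$. These sets form an open cover of $P$, and each meets only finitely many of the others.

The barycentric coordinate $h_v:P_0\to[0,1]$ is positive exactly on $P_0\cap P_v$. Extend it by zero to the closed subset $P_0\cup(P\setminus P_v)$ of $P$, and then to a map $P\to[0,1]$ by Tietze's theorem. Add the distance to that closed subset, or add $1$ if the subset is empty. The result is a continuous extension $\varphi_v\geq0$ of $h_v$ that is positive exactly on $P_v$.

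The point with barycentric coordinates $\varphi_v(p)/\sum_w\varphi_w(p)$ lies in the open simplex $\mu^{-1}(g(p))$. This defines a continuous lift $\tilde g$ on $P$ that extends $h|P_0$.

Off $P$ the lift is forced, since $\mu$ is injective over $\mu(A)$. Let $p\notin P$, and let $O$ be an open set containing $\tilde g(p)$. Then $\tilde g^{-1}(O^\flat)=g^{-1}(\mu O^\flat)$ is an open neighbourhood of $p$ that $\tilde g$ maps into $O$. So $\tilde g$ is continuous everywhere. ∎

## 3. Attaching continuum many cells with countably many points

Fix $n\ge1$. Identify $\mathbb R^n$ with the interior of $D^n$ by $x\mapsto x/(1+|x|)$. Triangulate $\mathbb R^n$ by the barycentric subdivision of the unit cubical grid. In the metric of $D^n$, the diameter of $\operatorname{st}x$ tends to $0$ as $x$ approaches $S^{n-1}$. Define
$$\ell(x)=\lfloor\|x\|_\infty\rfloor\qquad(x\in\mathbb R^n).$$
The function $\ell$ is constant on open simplices, and $\{\ell\le k\}=(-k-1,k+1)^n$ is open and convex.

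Let $E$ be either $\mathbb R^n$ or the subcomplex $[0,\infty)\times\{0\}^{n-1}$, which we call the *ray*. Let $\bar E$ be the closure of $E$ in $D^n$, and let $\partial E=\bar E\setminus E$. For the ray, $\partial E$ is a single point $e\in S^{n-1}$.

Suppose we are given a countable space $A$, a nonempty set $B\subset\{0,1\}^{\mathbb N}$ with the discrete topology, and maps $f_\alpha:\partial E\to A$ for $\alpha\in B$. Form the adjunction space
$$X_B=A\cup_{(f_\alpha)}(B\times\bar E).$$
Write $\alpha|k$ for the prefix of $\alpha$ of length $k$, and $s\preceq\alpha$ if $s$ is a prefix of $\alpha$. Let $C_B$ be the quotient space of $X_B$ under the following identifications in $B\times E$:
$$(\alpha,x)\sim(\beta,y)\iff x,y\text{ lie in the same open simplex and }\alpha|\ell(x)=\beta|\ell(x).$$
A point of $C_B\setminus A$ is a pair $(\sigma,s)$, where $\sigma$ is an open simplex and $s$ is a binary word of length $\ell(\sigma)$, called its *label*. So **$C_B$ is countable**.

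All the centres $(\alpha,0)$ have the same image $o\in C_B$. Let $X_B^+$ be $X_B$ with one new vertex, joined by an edge to each centre. Extend the quotient map to $q:X_B^+\to C_B$ by sending the new vertex and edges to $o$.

**Proposition 3.** *The map $q:X_B^+\to C_B$ is a weak equivalence, and $U=C_B\setminus A$ is open and weakly contractible.*

*Proof.* Let $k(\alpha,\beta)\le\infty$ be the length of the longest common prefix of $\alpha$ and $\beta$. Put $E_k=\{x\in E:\ell(x)\le k\}$, so that $E_\infty=E$. We first note:

$(*)$ If $O\subset E$ is an open union of open simplices, then $q(\alpha\times O)$ is open in $C_B$.

Indeed, this set misses $A$, and its preimage in $\beta\times\bar E$ is $\beta\times(O\cap E_{k(\alpha,\beta)})$.

It follows that $U_\alpha=q(\alpha\times E)$ is an open subspace homeomorphic to $E^\bullet$. A finite intersection of sets $U_\alpha$ is a copy of $\mu(E_k)$ for some $k\le\infty$. This is weakly contractible by Lemma 2, because $E_k$ is convex. Applying (G) to $\{o\}\to U=\bigcup_\alpha U_\alpha$ shows that $U$ is weakly contractible.

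*Step 1: $q$ is a weak equivalence when $B$ is finite.* Choose a positive integer $m$ with $m>k(\alpha,\beta)$ for all distinct $\alpha,\beta\in B$. Put
$$V=A\cup q\bigl(B\times\{x\in E:\|x\|_\infty>m\}\bigr).$$
The sets $U$ and $V$ form an open cover of $C_B$. The space $q^{-1}(U)$ is a finite tree with copies of $E$ attached at vertices, so it is contractible. Thus $q$ is a weak equivalence over $U$.

The pair $(X_B,A)$ satisfies (S). Indeed, the preimage of $O^\flat$ in each $\alpha\times\bar E$ is open, because stars shrink near $\partial E$. Over $V$, no points with different indices are identified. Hence $q$ and $\mu:X_B\to X_B^\bullet$ restrict to the same quotient map on the saturated open set $q^{-1}(V)$. By Lemma 2, $q$ is a weak equivalence over $V$ and over $U\cap V$. Apply (G).

*Step 2: for every finite nonempty $F\subset B$, the continuous injection $C_F\to C_B$ is an embedding.* For $\beta\in B\setminus F$, let $k_\beta=\max_{\alpha\in F}k(\alpha,\beta)<\infty$, and let
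$$T_\beta=q\bigl(\beta\times\{x\in E:\|x\|_\infty>k_\beta+1\}\bigr).$$
This set is disjoint from $C_F$. Given an open set $O\subset C_F$, put $O^*=O\cup\bigcup_{\beta\notin F}T_\beta$. Then $O^*\cap C_F=O$, and $O^*\setminus A$ is open in $C_B$ by $(*)$.

The preimages of $O^*$ in $A$, and in $\alpha\times\bar E$ for $\alpha\in F$, equal those of $O$, so they are open. For $\beta\notin F$, the preimage of $O^*$ in $\beta\times\bar E$ meets $E$ in an open set containing all points of large norm. It meets $\partial E$ in the relatively open set $f_\beta^{-1}(O\cap A)$. So it too is open. Therefore $O^*$ is open in $C_B$.

*Step 3: every compact $K\subset C_B$ lies in some $C_F$ with $F$ finite.* Call a set of finite words *finitely covered* if there is a finite $F\subset B$ such that each of the words is a prefix of a member of $F$. Since $(\sigma,s)\in U_\alpha$ exactly when $s\preceq\alpha$, we must show that the set $S$ of labels of points of $K\setminus A$ is finitely covered.

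Suppose it is not. A single label is finitely covered, and a finite union of finitely covered sets is finitely covered. So we can choose, one digit at a time, a sequence $\gamma\in\{0,1\}^{\mathbb N}$ such that none of the sets
$$S_j=\{s\in S:\gamma|j\preceq s\}$$
is finitely covered. Choose $(\sigma_j,s_j)\in K$ with $s_j\in S_j$. If $\gamma\in B$, require also that $s_j\not\preceq\gamma$; this is possible because $S_j$ is not finitely covered. Then:

$(**)$ Each $\beta\in B$ satisfies $s_j\preceq\beta$ for only finitely many $j$.

For $\beta=\gamma$ this holds by our choice. For $\beta\ne\gamma$, the relation $s_j\preceq\beta$ forces $j\le k(\beta,\gamma)$.

Now define
$$Y_m=\bigcup_{j\ge m}\{(\beta,y)\in B\times E: s_j\preceq\beta,\ y\in\overline{\sigma_j}\}.$$
By $(**)$, the set $Y_m$ meets each $\beta\times\bar E$ in finitely many closed simplices. It misses $A$, so it is closed in $X_B$. It is also saturated, because $\ell(y)\ge\ell(\sigma_j)=|s_j|$ for $y\in\overline{\sigma_j}$. Finally, $\bigcap_mY_m=\emptyset$, again by $(**)$.

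Thus the sets $q(Y_m)$ form a decreasing sequence of closed sets with empty intersection, and each of them meets $K$. This contradicts compactness.

*Conclusion.* By the usual argument for cell attachments, every compact subset of $X_B^+$ lies in one of the subspaces $X_F^+$ with $F$ finite. Together with Steps 2 and 3, this shows that the homotopy groups and sets of components of $X_B^+$ and $C_B$ are the direct limits of those of the $X_F^+$ and $C_F$. Step 1 finishes the proof. ∎

We now undo the identification of the centres.

**Proposition 4.** *Let $X$ be obtained from a countable space $A$ by attaching at most $\mathfrak c$ cells of dimension $n\ge1$. Suppose that all the attaching maps send $e$ to the same point $a\in A$. Then $X$ has a compression $X\to C$. If $A$ is compact and locally path-connected, then $C$ can be chosen compact and locally path-connected.*

*Proof.* We may assume there is at least one cell. Index the cells by a set $B\subset\{0,1\}^{\mathbb N}$, and apply Proposition 3 twice.

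- With $E=\mathbb R^n$, we have $X_B=X$ and obtain a compression $X^+\to C_B$.
- With $E$ the ray and $\{a\}$ in place of $A$, the space $X_B$ is a CW tree $T$, consisting of edges joined at $a$. We obtain a compression $T^+\to R$.

The inclusion of the ray in $\mathbb R^n$ induces maps $i:T^+\to X^+$ and $\bar\imath:R\to C_B$ that commute with these compressions. By (G1) and Lemma 1, the mapping cone of $i$ has a compression
$$M(i,\,T^+\to *)\longrightarrow M(\bar\imath,\,R\to *)\longrightarrow C:=M^\bullet(\bar\imath,\,R\to *).$$

Since $X^+$ is the pushout $X\cup_TT^+$, the mapping cone of $i$ is $X\cup_T\operatorname{Cone}(T^+)$. The tree $T$ is a contractible subcomplex of the contractible CW complex $\operatorname{Cone}(T^+)$, so it is a strong deformation retract of it. Hence $X$ is a deformation retract of the mapping cone, and $X\to C$ is a compression.

For the last assertion, replace $C_B$ by $\widehat C=C_B\cup\{\infty\}$ before forming $C$. The open sets of $\widehat C$ are those of $C_B$, together with the sets $O\cup\{\infty\}$ where $O\supset U$ is open in $C_B$. The space $U\cup\{\infty\}$ is contractible, as in the proof of Lemma 1, and $U$ is weakly contractible. So $C_B\to\widehat C$ is a weak equivalence, by (G) applied to the covers $\{C_B,U\}$ and $\{C_B,U\cup\{\infty\}\}$.

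In the resulting space $C$, every neighbourhood of $\infty$ contains $U$, and every neighbourhood of the cone point contains the middle copy of $R$. So $C$ is compact if $A$ is. Local path-connectedness holds at $\infty\in\widehat C$, and it is preserved by sums, quotients and products with an interval. ∎

## 4. Proof of Theorem A

For $X_0\subset X$, say that a compression $p:X\to C$ *extends* a compression $p_0:X_0\to C_0$ if $p|X_0=jp_0$ for some map $j:C_0\to C$.

**Lemma 5.** *Let a CW complex $X$ be the union of subcomplexes $X_0\subset X_1\subset\cdots$. Suppose that $p_k:X_k\to C_k$ are compressions, each extending the previous one. Then $p_0$ extends to a compression of $X$.*

*Proof.* The mapping telescope of a sequence $Y_0\to Y_1\to\cdots$ is the double mapping cylinder of
$$\coprod_{k\text{ even}}Y_k\longleftarrow\coprod_kY_k\longrightarrow\coprod_{k\text{ odd}}Y_k.$$
Here $Y_k$ maps to itself by the identity and to $Y_{k+1}$ by the given map. By (G1) and Lemma 1, we obtain a compression $\operatorname{Tel}(X_k)\to\operatorname{Tel}(C_k)\to C$ that extends $p_0$.

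The projection $\operatorname{Tel}(X_k)\to X$ is a homotopy equivalence of CW complexes, and it is the identity on the subcomplex $X_0$. It therefore has a homotopy inverse that is the identity on $X_0$. Compose with this inverse. ∎

**Theorem 6.** *Let $(X,X_0)$ be a CW pair such that $X\setminus X_0$ has countably many $0$-cells and at most $\mathfrak c$ cells. Then every compression of $X_0$ extends to a compression of $X$.*

*Proof.* Let $X^n$ be the union of $X_0$ and the $n$-skeleton. We extend over $X^0$ by adding isolated points.

Suppose that $p:X^{n-1}\to A$ is a compression, where $n\geq1$. Let $f_\alpha$ be the attaching maps of the remaining $n$-cells. Partition these cells into countably many classes according to the point $pf_\alpha(e)\in A$, and attach the classes one at a time.

Let $Y$ be the complex at some stage, with a compression $p':Y\to A'$ extending $p$. The maps $p'f_\alpha$ of the next class still agree at $e$. So (G2) and Proposition 4 give weak equivalences
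$$Y\cup(\text{cells})\longrightarrow A'\cup(\text{cells})\longrightarrow C$$
with $C$ countable, and their composite extends $p'$.

Lemma 5 now extends $p$ over $X^n$. A second application of Lemma 5, to the sequence $(X^n)$, finishes the proof. ∎

**Lemma 7.** *Every countable space $C$ is small.*

*Proof.* For each pair of points that can be distinguished by an open set, choose one such set. This gives countably many open sets $O_i$.

Suppose that two based maps $S^n\to C$ give the same preimage for every $O_i$. Then their values at each point are indistinguishable, so they give the same preimage for every open set. Hence the function equal to the first map for $t<1$ and to the second for $t=1$ is a based homotopy.

The sphere has $\mathfrak c$ open sets, so $|\pi_n(C)|\le\mathfrak c^{\aleph_0}=\mathfrak c$. ∎

A map from a sphere to a Hausdorff space is determined on a countable dense set. So a Hausdorff space with at most $\mathfrak c$ points has homotopy groups of cardinality at most $\mathfrak c$. This applies to CW complexes with at most $\mathfrak c$ cells. Consequently, the usual inductive CW approximation of a small space uses countably many $0$-cells and at most $\mathfrak c$ cells.

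**Proposition 8.** *Let $A$ be countable, let $Z$ be small, and let $\phi:A\to Z$ be a morphism in $\mathrm{Ho}$. Then there are a countable space $C$, a continuous map $j:A\to C$, and an isomorphism $\psi:C\to Z$ in $\mathrm{Ho}$ with $\psi j=\phi$.*

*Proof.* Choose CW approximations $p_0:K\to A$ and $L\to Z$ of the size just described. Represent $\phi$ by a cellular map $K\to L$, with mapping cylinder $X$. Theorem 6 gives a compression $p:X\to C$ with $p|K=jp_0$. Let $\psi$ be the zigzag $C\leftarrow X\to L\to Z$. ∎

*Proof of Theorem A.* The first assertion follows from Lemma 7 and from Proposition 8 with $A=\emptyset$.

*Fullness.* Let $\phi:A\to A'$ be a morphism in $\mathrm{Ho}$ between countable spaces. Apply Proposition 8 to $(\phi,\mathrm{id}):A\sqcup A'\to A'$. We obtain maps $j:A\to C$ and $j':A'\to C$ with $\psi j=\phi$ and $\psi j'=\mathrm{id}$. So $j'$ is a weak equivalence, and $\phi=(j')^{-1}j$ comes from $\mathcal C$.

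*Faithfulness.* Given countable spaces $A\xleftarrow{f}R\xrightarrow{g}A'$, let $i$ and $i'$ be the inclusions of $A$ and $A'$ in $M^\bullet(f,g)$. The two end inclusions $R\to M^\bullet(\mathrm{id}_R,\mathrm{id}_R)$ are sections of the same weak equivalence, so they are equal in $\mathcal C$. Mapping to $M^\bullet(f,g)$ gives
$$if=i'g\quad\text{in }\mathcal C.$$

If $f$ is a weak equivalence, so is $i'$, by (G1) and Lemma 1. In that case $gf^{-1}=(i')^{-1}i$. It follows that every morphism of $\mathcal C$ has the form $w^{-1}h$, where $h$ is a map and $w$ is a weak equivalence. Using $M^\bullet(w_1,w_2)$, any two parallel morphisms $w_1^{-1}h_1$ and $w_2^{-1}h_2$ can be written with the same denominator. It therefore suffices to show that maps $f,g:A\to A'$ that are equal in $\mathrm{Ho}$ are equal in $\mathcal C$.

Let $\nabla:A\sqcup A\to A$ be the fold map, and put $N=M^\bullet(\nabla,(f,g))$. Then $i'f=i=i'g$ in $\mathcal C$. By Lemma 1, $N$ is a homotopy pushout. Since $f\nabla=(f,g)$ in $\mathrm{Ho}$, there is a morphism $\phi:N\to A'$ in $\mathrm{Ho}$ with $\phi i'=\mathrm{id}$. Proposition 8 gives a map $j:N\to C$, with $C$ countable, such that $ji'$ is a weak equivalence. From $ji'f=ji'g$ we conclude that $f=g$ in $\mathcal C$. ∎

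*Proof of the Corollary.* The spaces in part 1 are small, by the observation after Lemma 7.

In part 2, necessity is Lemma 7. For sufficiency, take a presentation complex with one vertex, at most $\mathfrak c$ cells, and based attaching maps. Apply Proposition 4 to the $1$-cells, and then (G2) and Proposition 4 to the $2$-cells. Finally, identify points that have the same neighbourhoods. This last quotient map is a homotopy equivalence onto a $T_0$ space. ∎

## 5. Compressions of continua

We use the standard theory of absolute neighbourhood retracts (ANRs) and $LC^k$ spaces [12].

### A sufficient condition

**Proposition 9.** *Let $X$ be a Peano continuum with a countable closed subset $W$ such that $G=X\setminus W$ is an ANR. Then $X$ has a compression.*

*Proof.* We may assume $W\neq\emptyset$. Put $r(x)=d(x,W)$, and let $\mathcal U$ be the cover of $G$ by the open balls with centre $x\in G$ and radius $r(x)/3$. A member of $\mathcal U$ containing $y$ has diameter at most $r(y)$.

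By Hanner's domination theorem for separable ANRs [10], there are a countable locally finite simplicial complex $L$ and maps $\kappa:G\to L$ and $\rho:L\to G$ such that $\rho\kappa\simeq\mathrm{id}_G$, by a homotopy each of whose tracks lies in a member of $\mathcal U$. Subdivide $L$ so that $\rho$ maps each open star into a member of $\mathcal U$. Then
$$\operatorname{diam}\rho(\operatorname{st}z)\le r(\rho z)\qquad(z\in L).$$

Let $Z=W\sqcup L$. Extend $\rho$ and $\kappa$ by the identity of $W$ to functions $\bar\rho:Z\to X$ and $\bar\kappa:X\to Z$. Give $Z$ the topology generated by the open subsets of $L$ and the $\bar\rho$-preimages of open subsets of $X$.

The track of a point $y\in G$ has diameter at most $r(y)$. So the homotopy extends continuously by the identity on $W$. Thus $\bar\rho\bar\kappa$ is continuous and homotopic to $\mathrm{id}_X$. By the definition of the topology of $Z$, the function $\bar\kappa$ is then continuous.

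The pair $(Z,W)$ satisfies (S). Indeed, suppose $O$ contains the $\bar\rho$-preimage of the $\varepsilon$-ball about $w\in W$. By the displayed inequality, $O^\flat$ contains the preimage of the $\varepsilon/2$-ball about $w$. By Lemma 2, the map $\mu:Z\to Z^\bullet$ is a compression.

Apply Proposition 8 to $\phi=\bar\rho\mu^{-1}:Z^\bullet\to X$. The continuous map $f=j\mu\bar\kappa:X\to C$ satisfies $\psi f=\bar\rho\bar\kappa=\mathrm{id}$ in $\mathrm{Ho}$. So $f$ is a weak equivalence. ∎

### A necessary condition

For a Peano continuum $X$ and $n\ge1$, let $\mathbf s_n(X)$ be the set of points $x$ with the following property. For every open $O\ni x$, there are maps
$$\alpha:S^n\to O,\qquad u:(X,X\setminus O)\to(S^n,*)\qquad\text{with }\deg(u\alpha)\ne0.$$
The set $\mathbf s_n(X)$ is closed and is contained in $\mathbf w_n(X)$.

For $x\in\mathbf s_n(X)$, we can inductively choose a decreasing base of path-connected open neighbourhoods $O_k$ of $x$, with corresponding maps $\alpha_k$ and $u_k$. We can arrange that $\alpha_k$ is based at $x$ and that $u_i(O_k)\ne S^n$ for $i<k$. Call this a *test sequence* at $x$. The numbers $a_{ik}=\deg(u_i\alpha_k)$ satisfy
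$$a_{kk}\neq0,\qquad a_{ik}=0\ \text{ for }k>i.\tag{1}$$

Let $\mathbb H_r$ be the $r$-dimensional earring, the compact metric wedge of a null sequence of $r$-spheres. We use two known theorems.

- For $r\ge2$, we have $\pi_r(\mathbb H_r)\cong\mathbb Z^{\mathbb N}$, and the $k$-th sphere corresponds to the $k$-th unit vector $e_k$ (Eda–Kawamura [9]).
- Every homomorphism $\lambda:\mathbb Z^{\mathbb N}\to\mathbb Z$ vanishes on all but finitely many $e_k$, and $\lambda((m_k))=\sum_km_k\lambda(e_k)$ (Specker [15]).

The next proof uses an infinite sum of Whitehead products, a device due to Barratt and Milnor [2]; see also [3].

**Proposition 10.** *Let $X$ be any Peano continuum, and let $n\ge2$. Every weak equivalence $f:X\to Y$ to an arbitrary space is injective on $\mathbf s_n(X)$.*

*Proof.* Put $r=2n-1$. For connected pointed finite CW complexes $K_1,K_2$, there is a naturally split exact sequence
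$$0\to\pi_{r+1}(K_1\times K_2,K_1\vee K_2)\to\pi_r(K_1\vee K_2)\to\pi_r(K_1)\oplus\pi_r(K_2)\to0.$$
Projecting to the first term and applying the Hurewicz map gives a natural homomorphism
$$\Lambda:\pi_r(K_1\vee K_2)\to H_{2n}(K_1\times K_2,K_1\vee K_2).$$
When $K_1=K_2=S^n$, the Whitehead product $[\iota_1,\iota_2]$ attaches the top cell of the product. We identify the target of $\Lambda$ with $\mathbb Z$ so that $\Lambda[\iota_1,\iota_2]=1$.

Suppose that $f(x)=f(y)$ for distinct $x,y\in\mathbf s_n(X)$. Choose test sequences $(O_k,\alpha_k,u_k)$ at $x$ and $(O'_k,\beta_k,v_k)$ at $y$, with $\overline{O_1}\cap\overline{O_1'}=\emptyset$. Put $a_{ik}=\deg(u_i\alpha_k)$ and $b_{jk}=\deg(v_j\beta_k)$.

The map $(u_i,v_j)$ takes values in $S^n\vee S^n$. This space is simply connected, so base points may be ignored there. Define homomorphisms
$$\lambda_{ij}=\Lambda\circ(u_i,v_j)_*:\pi_r(X,x)\to\mathbb Z.$$
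We prove two contradictory claims.

*Claim 1: for every $g:S^r\to X$, the matrix $(\lambda_{ij}(g))_{i,j}$ has finite rank.*

Triangulate $S^r$ so finely that no closed simplex meets both $g^{-1}(\overline{O_1})$ and $g^{-1}(\overline{O'_1})$. Let $P$ be the union of the closed simplices missing the first set, and let $Q$ be the union of those missing the second. Then $S^r=P\cup Q$. Every $u_ig$ is constant on $P$, and every $v_jg$ is constant on $Q$.

If $P$ or $Q$ is empty, the matrix is zero. Otherwise, choose a base point in $P\cap Q$. The diagonal induces a map $c:S^r\to S^r/P\vee S^r/Q$, and
$$(u_i,v_j)g=(\bar u_i\vee\bar v_j)c,$$
where $\bar u_i$ and $\bar v_j$ are induced by $u_ig$ and $v_jg$. Let $\xi$ generate $H^n(S^n,*)$. By naturality, up to one overall sign,
$$\lambda_{ij}(g)=\langle\bar u_i^*\xi\times\bar v_j^*\xi,\ \Lambda(c)\rangle.$$
These numbers are values of a single bilinear form on the finitely generated groups $H^n(S^r,P)$ and $H^n(S^r,Q)$. This proves Claim 1.

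*Claim 2: for some $g$, this matrix has infinite rank.*

Since $f$ is surjective on $\pi_1$, there is a path from $x$ to $y$ whose image under $f$ is a null-homotopic loop. Let $\beta_k'\in\pi_n(X,x)$ be the transport of $\beta_k$ along this path. Then $f_*\beta'_k$ is the class of $f\beta_k$.

Every neighbourhood of $f(x)$ contains the images of $f\alpha_k$ and $f\beta_k$ for all large $k$. So the standard representatives of the Whitehead products $[f\alpha_k,f\beta_k]$ combine into a continuous map $h:\mathbb H_r\to Y$. Put
$$\Phi=f_*^{-1}h_*:\mathbb Z^{\mathbb N}\to\pi_r(X,x).$$
Then $\Phi(e_k)=[\alpha_k,\beta_k']$. The map $(u_i,v_j)$ sends $\alpha_k$ to $a_{ik}\iota_1$ and $\beta_k'$ to $b_{jk}\iota_2$. Hence $\lambda_{ij}\Phi(e_k)=a_{ik}b_{jk}$.

By Specker's theorem, the element $g=\Phi(1,1,\dots)$ satisfies
$$\lambda_{ij}(g)=\sum_ka_{ik}b_{jk}.$$
By (1), the upper left $m\times m$ block of this matrix is a product of two triangular matrices with nonzero diagonal entries. So it has rank $m$, for every $m$. This proves Claim 2. ∎

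### Proof of Theorem B

The following lemma connects the two conditions. Its proof is modelled on Hurewicz's argument relating homological and homotopical local connectedness [13].

**Lemma 11.** *Let $X$ be as in Theorem B. Then $X\setminus\mathbf s_n(X)$ is an ANR, and $\mathbf s_n(X)=\mathbf w_n(X)$.*

*Proof.* An $LC^n$ metric space of dimension at most $n$ is an ANR [12, Chapter V]. So both assertions follow if $X\setminus\mathbf s_n(X)$ is $LC^n$.

Fix $x\notin\mathbf s_n(X)$. Choose an open $O\ni x$ such that $\deg(u\alpha)=0$ for all $\alpha:S^n\to O$ and all $u:(X,X\setminus O)\to(S^n,*)$.

We use three standard facts about compact $LC^{n-1}$ spaces. Each follows by extension over successive skeleta; the first also uses nerves of fine covers and $\dim X\le n$.

- (a) For every $\eta>0$, there are a finite complex $N$ with $\dim N\le n$ and maps $\kappa:X\to N$ and $\rho:N\to X$ such that $d(\rho\kappa,\mathrm{id})<\eta$ and $\operatorname{diam}\rho(\sigma)<\eta$ for all closed simplices $\sigma$.
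- (b) For every $\varepsilon>0$, there is $\delta(\varepsilon)>0$ such that a map into $X$ with image of diameter less than $2\delta(\varepsilon)$, defined on a subcomplex of a finite complex of dimension at most $n$, extends over that complex with image of diameter less than $\varepsilon/2$.
- (c) For every $\eta>0$, there is $\eta'>0$ such that any two $\eta'$-close maps from a finite complex of dimension at most $n-1$ into $X$ are homotopic with tracks of diameter less than $\eta$.

*Approximation.* Let $\alpha:S^n\to O$ have image of diameter less than $\delta(\varepsilon)$. Take $N,\kappa,\rho$ as in (a), with $\eta$ very small. Let $N_0$ be the union of the closed simplices that meet $\kappa\alpha(S^n)$.

For each $n$-simplex $\sigma$ of $N_0$, the set $\kappa^{-1}(\sigma)$ meets $\alpha(S^n)$ and has diameter at most $3\eta$. So it lies in $O$. The composite $X\to N\to\sigma/\partial\sigma$ is therefore constant off $O$, and it has degree zero on $\alpha$. Since $\dim N_0\leq n$, it follows that $\kappa\alpha$ is null-homologous in $N_0$.

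The complex $N_1=N_0\cup\operatorname{Cone}(N_0^{(n-1)})$ is $(n-1)$-connected. By the Hurewicz theorem, $\kappa\alpha$ is null-homotopic in $N_1$. By (b), $\rho|N_0$ extends over $N_1$ with image of diameter less than $\varepsilon/2$. Thus $\alpha$ is approximated arbitrarily closely by maps $\alpha'=\rho\kappa\alpha$ that extend over $D^{n+1}$ with image of diameter less than $\varepsilon/2$.

*Extension with small holes.* Write $D^{n+1}$ as the union of an inner ball and a collar $S^n\times[0,1]$. On the inner ball, use the extension of $\alpha'$. Triangulate $S^n$ finely, and use (c) to join $\alpha$ to $\alpha'$ over the $(n-1)$-skeleton. What remains unfilled is a finite set of prisms whose boundaries have arbitrarily small images. By extending constantly along collars of these boundaries, we replace the prisms by arbitrarily small disjoint balls.

We have extended $\alpha$ over $D^{n+1}$ minus the interiors of finitely many disjoint balls, with image of diameter less than $\varepsilon$. The balls, and the images of their boundaries, can be made as small as we wish.

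*Iteration.* Take $\varepsilon$ so small that $O$ contains the $3\varepsilon$-ball about $x$. Let $\alpha$ have image in the $\varepsilon$-ball about $x$, with diameter less than $\delta(\varepsilon/2)$. Apply the preceding construction, repeat it in each hole, and continue.

At stage $k\geq1$, use the bound $\varepsilon/2^k$. Leave holes of diameter less than $2^{-k}$ whose boundary images have diameter less than $\delta(\varepsilon/2^{k+1})$. All images stay in $O$. The set of all values assigned within a hole of stage $k$ has diameter tending to $0$ uniformly as $k\to\infty$.

By completeness, the resulting map extends continuously to $D^{n+1}$, with image within $2\varepsilon$ of $x$. So $X$ is $LC^n$ at $x$. ∎

*Proof of Theorem B.* By Lemma 11, the set $\mathbf w_n(X)=\mathbf s_n(X)$ is closed and its complement is an ANR. If it is countable, Proposition 9 gives a compression. Conversely, by Proposition 10, a compression maps $\mathbf w_n(X)$ injectively into a countable set. ∎

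## 6. Proof of Theorem C

If $\mathbf w_1(X)$ is countable, the model constructed in [6] is countable and first countable.

Conversely, let $C$ be countable and first countable, and let $\phi:\pi_1(C,c_0)\to\pi_1(X,x_0)$ be surjective. Refine the topology of $C$ by declaring the path components of open sets to be open. This preserves paths, homotopies of paths and first countability. Passing to the component of $c_0$, we may assume that $C$ is path-connected and locally path-connected. Let $\bar\phi:H_1(C)\to H_1(X)$ be the surjection induced by $\phi$.

Let $x\in\mathbf w_1(X)$. Every open $O\ni x$ contains a simple closed curve $J$. Otherwise the image of every loop in $O$ would be a dendrite, and dendrites are contractible. Since $\dim X=1$, maps from closed subsets of $X$ to $S^1$ extend over $X$. In particular, there is a map $X\to S^1$ that is a homeomorphism on $J$ and is constant off $O$. Hence $x\in\mathbf s_1(X)$.

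Choose a test sequence $(O_k,\alpha_k,u_k)$ at $x$, and define
$$\theta_x=(u_{i*})_{i}:H_1(X)\to\mathbb Z^{\mathbb N}.$$
This homomorphism has two properties.

(i) *Its image is uncountable.* For $S\subset\mathbb N$, the possibly infinite concatenation of the loops $\alpha_k$ with $k\in S$ has $i$-th coordinate $\sum_{k\in S,\,k\le i}a_{ik}$. By (1), different sets $S$ give different values.

(ii) *Every $z\ne x$ has a neighbourhood all of whose loops are killed by $\theta_x$.* Take a neighbourhood that misses some $O_k$ and on which none of the maps $u_i$ with $i<k$ is surjective.

Say that $c\in C$ *detects* $x$ if every neighbourhood of $c$ contains a loop that is not killed by $\theta_x\bar\phi$.

*Every $x\in\mathbf w_1(X)$ is detected by some point.* We use a counting argument as in [7]. If no point detects $x$, then $C$ has a countable open cover such that $\theta_x\bar\phi$ kills every loop lying in a member of the cover. Any loop in $C$ is a finite concatenation of paths, each lying in a member of the cover. Its value under $\theta_x\bar\phi$ is determined by the list of these members and of the endpoints of the paths. There are only countably many such lists, which contradicts (i).

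*No point $c$ detects two different points $x$ and $y$.* Suppose it does. By first countability and local path-connectedness, there is a map $h:\mathbb H_1\to C$, based at $c$, such that $\theta_x\bar\phi$ is nonzero on the image of every odd circle and $\theta_y\bar\phi$ is nonzero on the image of every even circle.

Eda's theorem [8, Theorem 1.1] says that every homomorphism from $\pi_1(\mathbb H_1)$ to the fundamental group of a one-dimensional Peano continuum is induced by a continuous map, up to change of base point. So there is a map $g:\mathbb H_1\to X$ with $g_*=\bar\phi h_*$ on $H_1$. The images of the circles under $g$ converge to the image of the wedge point. By (ii), that point must equal both $x$ and $y$, a contradiction.

Therefore $|\mathbf w_1(X)|\le|C|\le\aleph_0$. ∎
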